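# Contracting and sublinearly Morse boundaries of groups with infinitely many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zbinden proved that the Morse boundary of an infinitely-ended graph of groups with finite edge groups, with the direct limit topology, depends only on the Morse boundaries of the vertex groups. She asked whether this holds for the Cashen–Mackay topology and for sublinearly Morse boundaries. We answer both questions. For every sublinear function $\kappa$, the $\kappa$-Morse boundary is determined by the positive-dimensional boundaries of vertex groups, together with whether it is compact, $\sigma$-compact, or neither. For the Cashen–Mackay topology this last invariant is determined by the vertex boundaries, so the first answer is yes. For every unbounded $\kappa$ it is not, so the second answer is no.

## 1. Introduction

Graphs of groups are finite and have finitely generated vertex groups.

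### Previous results

Martin and Świątkowski [MS] proved the following. If two infinitely-ended hyperbolic groups split over finite subgroups, and the same spaces occur as Gromov boundaries of their vertex groups that are not virtually cyclic, then their boundaries are homeomorphic. Related results are known for other compact boundaries [Sw, CT, KS].

Zbinden [Z1, Theorems 1.1 and 1.2] extended this to all finitely generated groups, using the Morse boundary with the direct limit topology. In [Z2] she treated certain infinite edge groups. She also showed there that $G*G$ and $G*H$ have homeomorphic Morse boundaries if $G$ is not hyperbolic and $H$ is infinite with empty Morse boundary. For the same topology, Charney, Cordes and Sisto [CCS] identified many totally disconnected $\sigma$-compact boundaries.

Questions 1 and 2 of [Z1] ask whether its main theorems hold for the topology of Cashen and Mackay [CM], and for the $\kappa$-Morse boundaries $\partial_\kappa$ of Qing, Rafi and Tiozzo [QR, QRT]. To my knowledge both questions were open. By a theorem of He [He], the Cashen–Mackay boundary is $\partial_1$.

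### New results

Every space has one of three *types*: compact, $\sigma$-compact but not compact, or not $\sigma$-compact. For a graph of groups $\mathcal G$, let $\mathfrak h_\kappa(\mathcal G)$ be the set of homeomorphism classes of *positive-dimensional* spaces among the $\kappa$-Morse boundaries of its vertex groups.

**Theorem A.** *Let $G,G'$ be infinitely-ended fundamental groups of graphs of groups $\mathcal G,\mathcal G'$ with finite edge groups. Suppose that $\mathfrak h_\kappa(\mathcal G)=\mathfrak h_{\kappa'}(\mathcal G')$. Then $\partial_\kappa G\cong\partial_{\kappa'}G'$ if and only if these two spaces have the same type.*

*If the spaces in $\mathfrak h_\kappa(\mathcal G)$ are connected, they are exactly the non-singleton components of $\partial_\kappa G$, up to homeomorphism. For such graphs of groups, $\mathfrak h_\kappa$ and the type are therefore complete invariants of the boundary.*

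**Theorem B** (Question 1). *For $G$ as above, $\partial_1G$ is compact if and only if every infinite vertex group has nonempty compact boundary. It is $\sigma$-compact if and only if every vertex group has $\sigma$-compact boundary. Consequently Theorems 1.1 and 1.2 of [Z1] hold verbatim for the Cashen–Mackay topology.*

**Theorem C** (Question 2). *There is an infinite finitely generated group $H$ such that, for every unbounded $\kappa$,*
$$\partial_\kappa H=\partial_\kappa\mathbb Z^2=\emptyset\qquad\text{but}\qquad\partial_\kappa(H*F_2)\not\cong\partial_\kappa(\mathbb Z^2*F_2).$$

**Corollary D.** *A zero-dimensional $\kappa$-Morse boundary of an infinitely-ended group is homeomorphic to $2^{\mathbb N}$, $\mathbb Q\times2^{\mathbb N}$ or $\mathbb Q^{\mathbb N}$. For unbounded $\kappa$ all three occur.*

### Method

The proof in [Z1] uses the fact that compact sets in the direct limit topology are uniformly Morse, so that homeomorphisms respect Morse gauges. In the topologies considered here, compact sets need not be uniformly Morse. Our replacement is Proposition 4.3: a homeomorphism between boundaries of factors can be composed with group translations, varying from coset to coset, so that Morse words go to Morse words. This yields closed embeddings in both directions. A back-and-forth argument in the style of Knaster–Reichbach [KR] and van Engelen [vE1] then produces a homeomorphism.

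## 2. Measuring the Morse property

As in [QRT], $\kappa\colon[0,\infty)\to[1,\infty)$ is concave, nondecreasing and sublinear. Thus $\kappa(\lambda t)\le\lambda\kappa(t)$ for $\lambda\ge1$, and $\kappa(s+t)\le\kappa(s)+\kappa(t)\le2\kappa(s)\kappa(t)$. Moreover:

**(K)** If $|t-t'|\le c\kappa(t)$, then $\kappa(t)/\kappa(t')$ is bounded above and below in terms of $c$.

Indeed, the ratio lies in $[\frac12,2]$ if $c\kappa(t)\le t/2$, and otherwise $t$ and $t'$ are bounded.

Fix a Cayley graph of an infinite finitely generated group $A$, and put $|x|=d(1,x)$. For an integer $q\geq1$, a *$q$-path* is a finite or one-sided infinite edge path $\alpha$ with $|i-j|\le q\,d(\alpha(i),\alpha(j))$ for all $i,j$. Every quasi-geodesic is uniformly close to a $q$-path with the same endpoints, where $q$ depends only on the quasi-geodesic constants: approximate it by an edge path and erase loops. We often use the following standard fact (compare [QR]).

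**Surgery.** *If $x$ is a vertex of a $q$-path $\alpha$ nearest to $z$, then $[z,x]$ followed by either half of $\alpha$ is a $3q$-path.*

Indeed, for $p\in[z,x]$ and $y\in\alpha$ we have $d(p,x)\le d(p,y)$, so $d(p,x)+q\,d(x,y)\le(1+2q)d(p,y)$.

For a path $\alpha$ starting at $o$ and for $s\ge0$, put
$$N^s(\alpha,c)=\{x: d(x,\alpha)\le c\,\kappa(s+d(o,x))\}.$$
For a geodesic $\gamma$ starting at $o$, let $\mu_q^s(\gamma)\in[0,\infty]$ be the least $c$ such that all $q$-paths from $o$ to vertices of $\gamma$ lie in $N^s(\gamma,c)$. This is nondecreasing in $q$ and nonincreasing in $s$, and $\mu_q^s\le2\kappa(s')\mu_q^{s+s'}$. We omit $s$ when it is $0$.

For a geodesic ray $\gamma$ put $D_\gamma(x)=\max_t\,(t-d(\gamma(t),x))$.

A vertex $x$ within $\delta$ of a geodesic $\gamma$ from $o$ is within $2\delta$ of $\gamma(\min\{d(o,x),\operatorname{length}\gamma\})$. So two such vertices equidistant from $o$ are within $4\delta$ of each other. If $\gamma$ is a ray, then also $D_\gamma(x)\ge d(o,x)-2\delta$.

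**Lemma 2.1.** *Let $\gamma$ be a geodesic ray from $o$, and let $\alpha$ be a $q$-path from $o$ meeting $\{D_\gamma\ge r\}$. Up to its first vertex at distance $r$ from $o$, the path $\alpha$ lies in $N^s(\gamma,\mu^s_{3q}(\gamma))$.*

*Proof.* Choose $t$ with $d(\gamma(t),\alpha)\le t-r$. A vertex of $\alpha$ nearest to $\gamma(t)$ is at distance at least $r$ from $o$. Apply surgery. ∎

We recall the following from [QRT, Theorem A and Sections 3–4].

A geodesic ray $\gamma$ is $\kappa$-Morse if and only if, for each $(q,Q)$, all $(q,Q)$-quasi-geodesics with endpoints on $\gamma$ lie in one set $N(\gamma,c)$. By surgery with $z=o$, this says that every $\mu_q(\gamma)$ is finite. The boundary $P=\partial_\kappa A$ consists of the $\kappa$-Morse rays modulo sublinear tracking, and each class contains a geodesic ray from $1$. Quasi-isometries induce homeomorphisms, so $A$ acts on $P$. The space $K=A\cup P$ is metrizable, and $A$ is a dense set of isolated points.

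A $\kappa$-Morse ray $\gamma$ from $1$ has a proper gauge function $m(q,Q)$. The basic neighbourhood $U(\gamma,r)$ consists of those $y$, of norm at least $r$ if $y\in A$, for which every $(q,Q)$-quasi-geodesic from $1$ to $y$ with $m(q,Q)\le r/(2\kappa(r))$ lies in $N(\gamma,m(q,Q))$ up to radius $r$. By the definition of a gauge, given $c$ and $r$ there is $R$ such that this inclusion holds whenever the quasi-geodesic reaches radius $R$ inside $N(\gamma,c)$.

A *path to $y\in K$* starts at $1$ and either ends at $y$ or represents $y$. By Lemma 2.1, a $q$-ray with the same initial point as a $\kappa$-Morse geodesic ray $\gamma$ is equivalent to $\gamma$ if and only if $D_\gamma$ is unbounded above on it. It then lies in $N^s(\gamma,\mu^s_{3q}(\gamma))$.

**Lemma 2.2.** *Let $\gamma$ be a geodesic to $\xi\in P$. Then $y_n\to\xi$ in $K$ if and only if, for all $q,r$ and all sufficiently large $n$, every $q$-path to $y_n$ meets $\{D_\gamma\ge r\}$. In that case, for large $n$, it does so within a number of steps independent of $n$.*

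*Proof.* If $y_n\in U(\gamma,r')$ with $r'$ large, then the first vertex of norm $r'$ on a $q$-path to $y_n$ has $D_\gamma\ge r'-O(\kappa(r'))$. This gives necessity and the last statement.

Conversely, only a bounded set of pairs $(q,Q)$ occurs in the definition of $U(\gamma,r)$. By Lemma 2.1 there is $c$ such that, for every $R$ and all large $n$, the corresponding quasi-geodesics to $y_n$ reach radius $R$ inside $N(\gamma,c)$. Hence $y_n\in U(\gamma,r)$ eventually. ∎

**Lemma 2.3.** *For all $q,c$ there is $c'$ such that the following hold for all $s$ and all geodesics $\gamma$ from $1$.*

(a) *If $\mu^s_{3q}(\gamma)\le c$ and $y\in N^s(\gamma,c)$, then any two $q$-paths $\alpha,\alpha'$ to $y$ satisfy $\alpha\subset N^s(\gamma,c')\cap N^s(\alpha',c')$.*

(b) *Let $\mu^s_{3q}(\gamma)\le c$, and let $\gamma'$ be a geodesic from $1$. Suppose that $\gamma'$ ends in $N^s(\gamma,c)$, or that both are rays and $D_\gamma$ is unbounded above on $\gamma'$. Then $\mu_q^s(\gamma')\le c'$.*

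(c) *If $\gamma$ is finite and all $3q$-paths to its endpoint lie in $N^s(\gamma,c)$, then $\mu_q^s(\gamma)\le c'$.*

*Proof.* Implied constants depend only on $q,c,\kappa$. For a vertex $y$, write $e=\kappa(s+|y|)$. If a $q$-path to $y$ comes within $O(e)$ of $y$, then the rest of it has length $O(e)$. By (K), $e=O(\kappa(s+|v|))$ for every $v$ on that remaining part.

(a) Let $z\in\gamma$ be nearest to $y$, and let $x\in\alpha$ be nearest to $z$. By surgery $\alpha[1,x]\subset N^s(\gamma,c)$. Also $d(x,y)\le2ce$. Hence $\alpha\subset N^s(\gamma,O(1))$, and likewise for $\alpha'$. A vertex $v\in\alpha$ with $|v|\le|y|$ is therefore within $O(\kappa(s+|v|))$ of a vertex of $\alpha'$ of the same norm. If $|v|>|y|$, then an earlier vertex of $\alpha$ has norm $|y|$, and so is within $O(e)$ of $y$.

(b) By (a) or Lemma 2.1, $\gamma'\subset N^s(\gamma,O(1))$. Now apply (a) with $\alpha'$ an initial segment of $\gamma'$.

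(c) Let $\alpha$ be a $q$-path to $y\in\gamma$, and let $x\in\alpha$ be nearest to the endpoint of $\gamma$. Then $\alpha[1,x]\subset N^s(\gamma,c)$ and $|x|\ge|y|$. So $\alpha[1,x]$ contains a vertex of norm $|y|$, and this vertex is within $2ce$ of $y$. ∎

For $y\in K$, let $\mu_q^s(y)$ be the infimum of $\mu_q^s(\gamma)$ over geodesics $\gamma$ to $y$. Call a subset of $K$ *bounded* if each $\mu_q$ is bounded on it. We say that quantities $f_q$ are *controlled* by quantities $g_q$ if for every $q$ there is $q'$ such that each bound on $g_{q'}$ gives a bound on $f_q$. By Lemma 2.3(b), the numbers $\mu_q^s(y)$ control $\mu_q^s$ of every geodesic to $y$ and of its initial segments, uniformly in $y$ and $s$.

**Lemma 2.4.**

(a) *Let $y_n\to\xi\in P$, and let $\gamma_n$ be geodesics to $y_n$. Every subsequential limit of $(\gamma_n)$ represents $\xi$. If $\gamma$ is a $\kappa$-Morse geodesic ray from $1$ with $\sup_{\gamma_n}D_\gamma\to\infty$, then $\xi=[\gamma]$.*

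(b) *Each $\mu_q$ is lower semicontinuous on $P$.*

(c) *Bounded subsets of $K$ have compact closure.*

(d) *$P$ is an $F_{\sigma\delta}$ set in every compact metric space $L$ in which it is embedded.*

*Proof.* Part (a) follows from Lemmas 2.1 and 2.2. By its definition, $\mu_q^s$ is lower semicontinuous under pointwise convergence of geodesics. Together with (a), this gives (b).

(c) Let $y_n$ be distinct points of a bounded set. After passing to a subsequence, geodesics $\gamma_n$ to $y_n$ converge to a ray $\gamma$, which is $\kappa$-Morse. For fixed $q,t$ and large $n$, every $q$-path to $y_n$ passes within $c_q\kappa(t)$ of $\gamma_n(t)=\gamma(t)$. By Lemma 2.2, $y_n\to[\gamma]$.

(d) Let $E_q$ be the union over $c\in\mathbb N$ of the closures in $L$ of $\{\xi\in P:\mu_q(\xi)\le c\}$. Let $O_n$ be the union of the open sets $O\subset L$ for which there is a vertex $z$ with $|z|\ge n$ such that all geodesics to points of $O\cap P$ meet $B(z,|z|/4)$. By Lemmas 2.1 and 2.2, $P\subset\bigcap E_q\cap\bigcap O_n$. We prove the reverse inclusion.

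Let $x$ lie in the intersection, with witnesses $z_n$. For each $q$ choose points $\xi_k^q\to x$ of $P$ and geodesics to them with bounded $\mu_q$, converging to a ray $\gamma^q$. All the rays $\gamma^q$ meet all the balls $B(z_n,|z_n|/4)$, and $D_{\gamma^q}\ge|z_n|/4$ on the $n$th ball. Since $\mu_{3q}(\gamma^{3q})<\infty$ for every $q$, Lemma 2.3(b) shows that $\gamma^1$ is $\kappa$-Morse.

For fixed $q,n$ and large $k$, every $q$-path to $\xi_k^{3q}$ passes within $c_q\kappa(|z_n|)$ of the $n$th ball. So we can choose $\eta_q=\xi_k^{3q}$ within $1/q$ of $x$ such that all $q$-paths to $\eta_q$ meet $\{D_{\gamma^1}\ge q\}$. Then $\eta_q\to[\gamma^1]$, and hence $x\in P$. ∎

If $A$ is hyperbolic, then $K$ is bounded and $P$ is the Gromov boundary.

## 3. Concatenating rays

**Lemma 3.1.** *For all $q,c$ there is $c'$ with the following property. Let $s\ge0$, and let $g_0=1,g_1,\dots,g_n$ be vertices. Put $r_k=|g_k|$ and $e_k=\kappa(s+r_k)$, and assume $r_{k+1}\ge100r_k$. Let $\sigma_k$ be a geodesic from $g_k$, which ends within $ce_{k+1}$ of $g_{k+1}$ if $k<n$, and is a $\kappa$-Morse ray if $k=n$. Assume that*
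$$\mu_{81q}^{s+r_k}(\sigma_k)\le c\quad(k\geq0),\qquad d(\sigma_k(t),\sigma_{k-1})\ge t-ce_k\quad(k\ge1,\text{ all }t).\tag{1}$$
*Then some geodesic $\gamma$ to $[\sigma_n]$ satisfies $\mu_q^s(\gamma)\le c'$ and $d(g_k,\gamma)\le c'e_k$ for all $k$.*

*Proof.* Implied constants depend only on $q,c,\kappa$. Choose $g_{n+1}\in\sigma_n$ with $|g_{n+1}|\ge100r_n$, and let $\alpha$ be a $3q$-path to $g_{n+1}$. Put $x_{n+1}=g_{n+1}$. Recursively, let $x_k$ be a vertex of $\alpha[1,x_{k+1}]$ nearest to $g_k$. Then $d(g_k,x_k)\le r_k$. Put
$$\beta_k=[g_k,x_k]\cdot\alpha[x_k,x_{k+1}]\cdot[x_{k+1},g_{k+1}].$$

*Step 1: $\alpha$ passes near every $g_k$.* Suppose that all vertices of $[x_{k+1},g_{k+1}]$ have norm at least $2r_k$. This holds for $k=n$. Then $x_k$ is nearest to $g_k$ on all of $\alpha[1,x_{k+1}]\cdot[x_{k+1},g_{k+1}]$. Two surgeries show that $\beta_k$ is a $27q$-path, and Lemma 2.3(a) gives
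$$\beta_k\subset N^{s+r_k}(\sigma_k,O(1)).\tag{2}$$
In particular, $[g_k,x_k]$ lies within $O(e_k)$ of $\sigma_k$. For $k\ge1$, condition (1) gives
$$|\sigma_k(t)|\ge\max\{r_k-t,\ t-ce_k-r_{k-1}\}\ge0.49r_k-ce_k.$$
So there is a constant $C=O(1)$ such that, if $r_k>Ce_k$, all vertices of $[g_k,x_k]$ have norm at least $2r_{k-1}$.

Let $l\le n$ be the largest index with $r_l\le Ce_l$. By downward induction, $\beta_k$ is a $27q$-path satisfying (2) for $l\le k\le n$. By (K), $r_l=O(\kappa(s))$, so $\alpha[1,x_l]$ has length $O(\kappa(s))$.

For $l<k\le n$, (2) puts $x_k$ within $O(e_k)$ of both $\sigma_k$ and $\sigma_{k-1}$. Then (1) gives
$$d(g_k,x_k)=O(e_k).\tag{3}$$
This also holds for $k\le l$, since $r_k=O(\kappa(s))$ there.

*Step 2: $\alpha$ stays near a geodesic.* Apply Step 1 also to a geodesic $\gamma$ to $g_{n+1}$, obtaining paths $\beta_k'$. Let $x\in\alpha[x_k,x_{k+1}]$ with $k\ge l$, and put $E=\kappa(s+|x|)$. Since $|x_k|\le3q|x|$, (3) and (K) give $e_k=O(E)$. Hence $\kappa(s+r_k+d(g_k,x))=O(E)$, and Lemma 2.3(a) puts $x$ within $O(E)$ of $\beta_k'$.

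The middle part of $\beta'_k$ lies on $\gamma$. Its first part has length $O(E)$. Its last part has length $O(e_{k+1})$, and is trivial if $k=n$. If $k<n$ and $x$ is within $O(E)$ of the last part, then $\big||x|-r_{k+1}\big|=O(E+e_{k+1})$, so $e_{k+1}=O(E)$ by (K). In every case $d(x,\gamma)=O(E)$.

Lemma 2.3(c) now gives $\mu^s_q(\gamma)=O(1)$. Let $g_{n+1}$ tend to infinity along $\sigma_n$ and take a limit of the geodesics $\gamma$. By (2), the limit represents $[\sigma_n]$. ∎

The case $n=1$, $g_1=g^{-1}$ has the following consequence.

**(B)** For fixed $g\in A$, a bound on $\mu_{81q}(g\xi)$ gives a bound on $\mu_q(\xi)$.

The next construction is modelled on the rays $\lambda_x$ of [Z1].

**Lemma 3.2.** *If $|P|\ge2$, there is a map $\zeta\colon A\to P$ with these properties.*

(a) *The families $\mu_q^s(u)$ and $\mu_q^s(\zeta(u))$ control each other, uniformly in $u$ and $s$.*

(b) *For distinct $u_n\in A$ and $\xi\in P$, we have $u_n\to\xi$ if and only if $\zeta(u_n)\to\xi$.*

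*Proof.* Fix inequivalent $\kappa$-Morse geodesic rays $\omega_1,\omega_2$ from $1$. There is an integer $C$ such that no geodesic from $1$ meets both sets $\{D_{\omega_i}>C\}$. Otherwise Lemma 2.1 would give a limit ray equivalent to both.

For $u\in A$, choose a geodesic $\gamma_u$ to $u$. Choose $\sigma_u\in\{u\omega_1,u\omega_2\}$ with $D_{\sigma_u}\le C$ on $\gamma_u$, and put $\zeta(u)=[\sigma_u]$.

(a) Lemma 3.1 with $n=1$ controls $\zeta(u)$ in terms of $u$. Conversely, the last vertex of $\sigma_u$ lying on $\gamma_u$ is within $C$ of $u$. Follow $\gamma_u$ to that vertex and then follow $\sigma_u$. The resulting path is injective. Its length from $x\in\gamma_u$ to $y=\sigma_u(t)$ is at most $d(x,y)+2t\le3d(x,y)+2C$, so it is a $(3+2C)$-path to $\zeta(u)$. Lemmas 2.1 and 2.3(b) now control $u$ in terms of $\zeta(u)$.

(b) We have $|\sigma_u(t)|\ge\max\{|u|-t,t-C\}\ge(|u|-C)/2$. Hence, for fixed $c$, the distance from $1$ to $N(\sigma_u,c)$ tends to infinity with $|u|$.

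Let $\alpha$ be a $q$-path to $\zeta(u)$, and let $x\in\alpha$ be nearest to $u$. The $3q$-ray $[u,x]\cdot\alpha[x,\infty)$ lies in $N(\sigma_u,c_q)$, so $|x|$ is large when $|u|$ is. Thus $\alpha$ shares a long initial segment with the $3q$-path $\alpha[1,x]\cdot[x,u]$ to $u$.

Now let $\alpha$ be a $q$-path to $u$, and let $x\in\alpha$ be nearest to $z=\sigma_u(t)$. Then $\alpha[u,x]\cdot[x,z]\subset N(\sigma_u,c_q)$. As $t\to\infty$, the paths $\alpha[1,x]\cdot[x,z]$ subconverge to a $3q$-path to $\zeta(u)$. It shares a long initial segment with $\alpha$ when $|u|$ is large.

Both implications now follow from Lemma 2.2. ∎

Suppose that $A$ is not hyperbolic. By [HM, Proposition 5.1], its Cayley graph contains $18$-bi-Lipschitz embedded cycles $\mathcal C$ of arbitrarily large length $L$.

Let $h,w\in\mathcal C$ be *opposite*, meaning at distance $\lfloor L/2\rfloor$ in $\mathcal C$. The two arcs from $h$ to $w$ are $36$-paths. Put $r=\lfloor L/72\rfloor$. The first vertices on these arcs at distance $r$ from $h$ occur after between $r$ and $18r$ steps, so they are at least $r/9$ apart. Therefore:

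**(C)** For every geodesic $\gamma$ starting at $h$, some vertex of $\mathcal C$ is at distance at least $\lfloor L/72\rfloor/36$ from $\gamma$.

In particular, $\mu_{36}^s$ is unbounded on $A$ for each fixed $s$.

**Lemma 3.3.** *Suppose that $A$ is not hyperbolic. For every $m$ there is $R$ with the following property. For each geodesic $\tau$ from $1$ there is $h$ with $|h|\le R$ such that every geodesic ray $\sigma$ from $h$ with $\mu_{324}(\sigma)\le m$ satisfies $D_\sigma\le R$ on $\tau$.*

*Proof.* Take a cycle $\mathcal C$ through $1$ with $\lfloor L/72\rfloor/36>m\kappa(L)$, and put $R=4L$. If $\tau$ has length at most $2L$, take $h=1$. Otherwise let $z$ be the last vertex of $\tau$ with $d(z,\mathcal C)\le L$. Then $d(z,\mathcal C)=L$ and $|z|\le3L/2$. Let $w\in\mathcal C$ be nearest to $z$, and let $h$ be opposite to $w$.

Consider the two paths that run from $h$ along an arc to $w$, then along $[w,z]$, and then along the rest of $\tau$. We claim that they are $108$-paths. Up to $z$ this follows from surgery. Let $y\in\tau$ lie beyond $z$. For $x\in[w,z]$ we have $d(x,y)\ge L-d(x,w)=d(x,z)$, so the length from $x$ to $y$ is at most $3d(x,y)$. For $x\in\mathcal C$ we have $d(x,y)\ge L$, so the length is at most $4L+d(x,y)\le5d(x,y)$. This proves the claim.

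If $D_\sigma(y)>4L$ for some $y\in\tau$, then $y$ lies beyond $z$. Lemma 2.1 then puts both arcs within $m\kappa(L)$ of $\sigma$, contradicting (C). ∎

The next statement is known for $\kappa=1$ [CM] and for CAT(0) groups [QZ].

**Corollary 3.4.** *If $A$ is not hyperbolic and $P\ne\emptyset$, then $P$ is not compact.*

*Proof.* Apply Lemma 3.3 with $\tau$ a $\kappa$-Morse ray and $m=\mu_{324}(\tau)$. Then $h\tau$ is not equivalent to $\tau$, so $|P|\ge2$ and $\zeta$ is defined.

Let $\gamma$ be a geodesic to $\xi\in P$. Take a cycle $\mathcal C$ of length $L$ through $\gamma(2L)$. Let $w\in\mathcal C$ be nearest to $1$, and let $h_L$ be opposite to $w$. Then $D_\gamma(h_L)\ge L$, so $h_L\to\xi$ as $L\to\infty$. The segment $[1,w]$ followed by either arc is a $108$-path, so (C) gives $\mu_{108}(h_L)\to\infty$.

By Lemma 3.2, $\zeta(h_L)\to\xi$ and $\mu_q(\zeta(h_L))\to\infty$, for some $q$ independent of $\xi$. The open sets $\{\mu_q>N\}$ are therefore dense in $P$, and their intersection is empty. By Baire's theorem, $P$ is not compact. ∎

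## 4. Controlling a homeomorphism

A *letter* of $A$ is a pair $(u,s)$ with $u\in A$ and $s$ a nonnegative integer. Its *$q$-cost* is $\mu_q^s(u)$. It will describe a syllable $u$ starting at distance $s$ from the identity in a free product. A set of letters is *bounded* if each $q$-cost is bounded on it.

For $M\in\mathbb N^{\mathbb N}$, let $\mathcal L(M,k)$ be the set of letters whose $q$-cost is at most $M(q)$ for all $q\le k$. Each letter has finite costs, so we have a diagonal principle.

**(D)** If $E_n\subset\mathcal L(M,k_n)$ are finite and $k_n\to\infty$, then $\bigcup E_n$ is bounded.

Until the end of Proposition 4.3, assume that $A$ is not hyperbolic and $P\neq\emptyset$. Fix a geodesic $\zeta_u$ to each $\zeta(u)$. By Lemmas 3.2 and 2.3, for every sufficiently large $q_0$, a bound on $\mu_{q_0}^s(u)$ gives a bound on $\mu_{324}^s(\zeta_u)$.

Fix such a $q_0$ and a number $m$. Let $\Lambda$ be the set of letters of $q_0$-cost at most $m$, and put $\Lambda(M,k)=\Lambda\cap\mathcal L(M,k)$.

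For $(u,s)\in\Lambda$ we have $\mu_{324}(\zeta_u)\le m'\kappa(s)$, with $m'$ fixed. Let $R_s$ be the constant of Lemma 3.3 for this bound, chosen independent of $s$ if $\kappa$ is bounded. There is a constant $c_0$ such that, for each $s$, we have $R_s\le c_0\kappa(t)$ for all large $t$.

To each finite string $w$ of letters of $\Lambda$ we assign a geodesic ray $\sigma_w$, starting with $\sigma_\emptyset=\zeta_1$. Given $w$ and $s$, apply a translate of Lemma 3.3 to the reverse of $\sigma_w[0,T]$. This gives a vertex $g(w,s)$ within $R_s$ of $\sigma_w(T)$. We take $T$ so large that
$$|g(w,s)|\ge\max\{s,\,100|\sigma_w(0)|\},\qquad R_s\le c_0\kappa(|g(w,s)|).$$
For $(u,s)\in\Lambda$, put $\sigma_{w(u,s)}=g(w,s)\zeta_u$. Writing $\xi_w=[\sigma_w]$, we have
$$\xi_{w(u,s)}=g(w,s)\,\zeta(u).$$
Note that $g(w,s)$ does not depend on $u$.

**Lemma 4.1.**

(a) *If $E\subset\Lambda$ is bounded, then $\{\xi_w: w\text{ a string over }E\}$ is bounded.*

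(b) *There is $q_1$ with the following property. Fix $w$. Let $v_n$ be strings whose letters have uniformly bounded $q_1$-cost, and whose first letters $(u_n,s_n)$ satisfy $s_n\to\infty$. Then $(\xi_{wv_n})$ has no accumulation point other than $\xi_w$.*

*Proof.* The segments used in constructing $\sigma_w$, together with $\sigma_w$ itself, satisfy the hypotheses of Lemma 3.1 with $s=0$. The constant $c$ is controlled by the costs of the letters. This proves (a).

For (b), use Lemma 3.1 with $q=1$. Some geodesic to $\xi_{wv_n}$ passes within $O(\kappa(|g_n|))$ of $g_n=g(w,s_n)$. Moreover $|g_n|\to\infty$, and $g_n$ is within $o(|g_n|)$ of a fixed geodesic to $\xi_w$. Apply Lemma 2.4(a). ∎

**Lemma 4.2.** *Let $\varphi\colon P\to[0,\infty)$ be lower semicontinuous. Given $w,M,k$, there are an extension $w'$ of $w$ by letters of $\Lambda(M,k)$, an integer $k'\ge k$, and a constant $C$ such that $\varphi(\xi_{w'v})\le C$ for all strings $v$ over $\Lambda(M,k')$.*

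*Proof.* Suppose not. Put $w_0=w$ and $k_0=k$. Given $w_n$ and $k_n$, there is an extension $w^*$ of $w_n$ by letters of $\Lambda(M,k_n)$ with $\varphi(\xi_{w^*})>n$. Choose a closed neighbourhood $U_n$ of $\xi_{w^*}$ on which $\varphi>n$.

The letters $(1,j)$ have all costs zero. We claim that, for some $j>k_n$, we have $\xi_{w^*(1,j)v}\in U_n$ for all strings $v$ over $\Lambda(M,j)$. Otherwise choose a counterexample $v_j$ for each $j$. By (D) and Lemma 4.1(a), the resulting points form a bounded set. By Lemmas 2.4(c) and 4.1(b) they converge to $\xi_{w^*}$, a contradiction. For $j$ as in the claim, put $k_{n+1}=j$ and $w_{n+1}=w^*(1,j)$.

By (D), the letters of all the $w_n$ form a bounded set. So $(\xi_{w_n})$ has an accumulation point $\xi\in P$. It lies in every $U_n$, which contradicts $\varphi(\xi)<\infty$. ∎

We give $\mathbb N^{\mathbb N}$ the product topology.

**Proposition 4.3.** *Let $p\colon P\to\partial_{\kappa'}A'$ be continuous, where $A'$ is finitely generated. There are elements $\Gamma(M,s)\in A$, indexed by $M\in\mathbb N^{\mathbb N}$ and integers $s\ge0$, with the following property. Suppose that $M_n\to M$, that $s_n\to\infty$, and that $(u_n,s_n)\in\Lambda(M,k)$ for all $n,k$. Then the points*
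$$p\big(\Gamma(M_n,s_n)\,\zeta(u_n)\big)$$
*form a bounded set.*

*Proof.* The functions $\varphi_j=\mu_j\circ p$ are lower semicontinuous. We construct locally constant functions $w_j(M),k_j(M),C_j(M)$, starting with $w_0=\emptyset$ and $k_0=1$. The $j$th triple is to satisfy the conclusion of Lemma 4.2 for $\varphi_j$ and the data $w_{j-1}(M),M,k_{j-1}(M)$.

A triple $(w',k',C)$ that works for $M$ also works on a neighbourhood of $M$. This is because the previous data are locally constant and the conclusion involves only $M(1),\dots,M(k')$. Every open cover of $\mathbb N^{\mathbb N}$ is refined by a clopen partition, so a locally constant choice exists.

Put $\Gamma(M,s)=g(w_s(M),s)$, and fix $j$. For large $n$ we have $s_n\ge j$, the $j$th triples of $M_n$ and $M$ agree, and $M_n(q)=M(q)$ for $q\le k_j(M)$. The string $w_{s_n}(M_n)\,(u_n,s_n)$ is then an extension of $w_j(M)$ by letters of $\Lambda(M,k_j(M))$. Hence $\varphi_j(\Gamma(M_n,s_n)\zeta(u_n))\le C_j(M)$ for all large $n$. ∎

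Call a group *tame* (for $\kappa$) if for every $M$ there is $k$ such that $\mathcal L(M,k)$ is bounded. For the direct limit topology, Abbott and Zbinden [AZ] relate $\sigma$-compactness to the Morse local-to-global property. We need the following statement of a similar kind.

**Proposition 4.4.** *If $\kappa=1$ and $P$ is $\sigma$-compact, then $A$ is tame.*

*Proof.* Costs are now independent of $s$. Hyperbolic groups are tame, so assume that $A$ is not hyperbolic. Fix $M$.

If $P=\emptyset$, then some $\mathcal L(M,k)$ involves only finitely many $u\in A$. Otherwise (D) gives an infinite bounded subset of $A$, contradicting Lemma 2.4(c).

If $P\ne\emptyset$, use the construction above with $m=M(q_0)$. Write $P$ as an increasing union of compact sets $C_n$, and put $\varphi(\xi)=\min\{n:\xi\in C_n\}$. This function is lower semicontinuous. Lemma 4.2 gives $w$ and $k\ge\max\{q_0,q_1\}$ such that
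$$Y=\{\xi_{wv}:v\text{ a string over }\mathcal L(M,k)\}$$
has compact closure.

Suppose that $\mathcal L(M,k)$ is unbounded. By Lemma 3.2(a) and (B), there is $q$ such that, for every $g\in A$, the numbers $\mu_q(g\zeta(u))$ with $(u,0)\in\mathcal L(M,k)$ are unbounded. Given $\xi_{wv}\in Y$, choose for each $s$ a letter $(u_s,s)\in\mathcal L(M,k)$ with $\mu_q(\xi_{wv(u_s,s)})>s$. By compactness of $\overline Y$ and Lemma 4.1(b), these points converge to $\xi_{wv}$.

So the relatively open sets $\{\mu_q>N\}$ are dense in $\overline Y$ and have empty intersection. This contradicts Baire's theorem. ∎

## 5. A back-and-forth theorem

A *tree space* consists of a separable metrizable space $X$, a countable rooted tree, and a nonempty clopen *cone* $X_t$ for each vertex $t$, subject to the following conditions.

* **(T1)** The cone of the root is $X$. The cones of the children of $t$ are disjoint subsets of $X_t$.
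* **(T2)** If the $t_n$ are distinct, $x_n,y_n\in X_{t_n}$ and $x_n\to x$, then $y_n\to x$.
* **(T3)** Every nonempty open set contains a cone.
* **(T4)** Every vertex lies on an *empty branch*, that is, an infinite branch whose cones have empty intersection.

Let $P_t$ be $X_t$ minus the cones of the children of $t$. A set is *saturated* if it contains every $P_t$ that it meets. A *piece* is a nonempty saturated clopen set.

Every piece is a disjoint union of infinitely many pieces: take a cone inside it, and use the differences of consecutive cones along an empty branch. By grouping, it is also a disjoint union of any positive finite number of pieces.

**Lemma 5.1.** *Let $F\ne\emptyset$ be closed and saturated. Then $X\setminus F$ has a partition into pieces $U_i$ which is null at $F$: if $x_n\in U_{i_n}$ and $x_n\to x\in F$, then the sets $U_{i_n}$ converge to $x$.*

*Proof.* Consider each vertex $t$ whose cone meets $F$. If $P_t$ meets $F$, take as separate pieces the cones of the children of $t$ that miss $F$. Otherwise take the union $W_t$ of $P_t$ and those cones, if it is nonempty. The set $W_t$ is closed. It is also open, since by (T2) a point of $P_t$ that is a limit of points in child cones meeting $F$ would lie in $F$.

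These pieces are disjoint. They cover $X\setminus F$, because by (T2) a point outside $F$ lies in only finitely many cones meeting $F$. Label each piece $W_t$ or $X_t$ by $t$. The labels are distinct, and each piece lies in the cone of its label. Each piece is closed and misses $F$, so (T2) gives nullity. ∎

**Proposition 5.2.** *Let $X,X'$ be tree spaces. Suppose that $X$ is a countable union of closed, saturated, nowhere dense sets $F$ with this property: for every cone $V$ of $X'$ there is a closed embedding $F\to V$, with nowhere dense image, that maps saturated sets to saturated sets. Suppose the same holds with $X$ and $X'$ exchanged. Then $X\cong X'$.*

*Proof.* Use totally bounded metrics.

*The matching step.* Let $U\subset X$ and $V\subset X'$ be pieces. Let $e\colon F\to F'$ be a homeomorphism between nonempty, closed, saturated, nowhere dense subsets of $U$ and $V$. Lemma 5.1 gives null partitions $\{U_i\}_{i\in\mathbb N}$ of $U\setminus F$ and $\{V_j\}_{j\in\mathbb N}$ of $V\setminus F'$. Every ball centred in $F'$ contains some $V_j$.

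Choose $a_i\in U_i$, put $\delta_i=2d(a_i,F)$, and choose $x_i\in F$ within $\delta_i$ of $a_i$. Let $j(i)$ be the least $j$ with $V_j\subset B(e(x_i),\delta_i)$. By total boundedness, $j(i)$ is bounded on $\{i:\delta_i\ge\varepsilon\}$ for each $\varepsilon>0$. We claim that, for $x\in F$,
$$U_{i_n}\to x\iff V_{j(i_n)}\to e(x).\tag{4}$$
The left side implies $\delta_{i_n}\to0$ and $x_{i_n}\to x$, and hence the right side. The right side forces $j(i_n)\to\infty$, so $\delta_{i_n}\to0$. Then $x_{i_n}\to x$ and $a_{i_n}\to x$, and nullity gives the left side.

Define $i(j)$ symmetrically, and form the bipartite graph with edges $(i,j(i))$ and $(i(j),j)$. Split each $U_i$ and each $V_j$ into one piece for each incident edge. Match the two pieces belonging to each edge. By nullity, (4) and its symmetric version, any bijection $U\to V$ that extends $e$ and respects this matching is continuous at the points of $F$. Likewise its inverse is continuous at the points of $F'$.

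*The recursion.* List the given closed subsets of $X$ and of $X'$ in one sequence. At each stage we have matched families of disjoint pieces in $X$ and $X'$, and a bijection between the complements of their unions. We start with the single pair $(X,X')$.

Suppose the next set is $F\subset X$. For each current pair $(U,V)$ with $F\cap U\ne\emptyset$, embed $F$ in a cone inside $V$ and restrict the embedding to $F\cap U$. Add this restriction to the bijection, and replace $(U,V)$ by the pairs from the matching step. Subsets of $X'$ are treated symmetrically.

Every point of either space is treated at a finite stage. We obtain a bijection $X\to X'$ that maps $U$ onto $V$ for every pair that ever occurs. By the matching step, it and its inverse are continuous at every point. ∎

## 6. Free products

Let $G=A_1*\dots*A_n$, where the $A_i$ are infinite and finitely generated, and $A_1=\langle a\rangle$ and $A_2=\langle b\rangle$ are cyclic. Use the union of generating sets of the factors, with $a$ and $b$ for the first two. Letters of $A_1$ and $A_2$ then have all costs zero. Write
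$$X=\partial_\kappa G,\qquad P_i=\partial_\kappa A_i,\qquad K_i=A_i\cup P_i.$$

### The boundary as a tree space

The *letters* of a reduced word $u_1u_2\cdots$ are the pairs $(u_k,s_k)$ with $s_k=|u_1\cdots u_{k-1}|$.

Cosets of the factors meet at cut vertices, and $q$-paths are injective. So the $q$-paths from $1$ are exactly the concatenations of $q$-paths in the successive cosets determined by a reduced word. If a geodesic $\gamma$ from $1$ has parts $\gamma_k$ in these cosets, then
$$\mu_q(\gamma)=\sup_k\mu_q^{s_k}(\gamma_k).\tag{5}$$

Rays whose tails are separated by a cut vertex are inequivalent. By (5) and Lemmas 2.1 and 2.3, $X$ therefore consists of:

* the infinite reduced words whose letters form a bounded set;
* the points $w\xi$, where $\xi\in P_i$ and $w$ is a finite reduced word not ending in $A_i$.

Let $X_w$ be the set of points whose first syllables are those of $w$. Let $X_{w,i}\subset X_w$ consist of the points that continue in $A_i$. Membership in these sets is determined by an initial segment of fixed length of any representing geodesic. They are therefore clopen, by Lemma 2.4(a). By Lemma 2.2, the sets $X_w$ containing an infinite word form a neighbourhood basis at that word.

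Define $\pi\colon X_{w,i}\to K_i\setminus\{1\}$ by $\pi(w\xi)=\xi$ and $\pi(X_{wu})=\{u\}$. For $x_n\in X_{w,i}$ and $\xi\in P_i$,
$$x_n\to w\xi\iff\pi(x_n)\to\xi.\tag{6}$$
Indeed, the parts in $wA_i$ of the $q$-paths to $x_n$ are exactly the translates of the $q$-paths to $\pi(x_n)$. If $\gamma$ is a geodesic to $w\xi$, the supremum of $D_\gamma$ on such a path equals its supremum on that part. So (6) follows from Lemma 2.2. In particular $\pi$ is continuous, and $wP_i$ is a closed copy of $P_i$.

We build a tree rooted at the empty word. The children of a word $w$ are the pairs $(w,i)$ with $w$ not ending in $A_i$.

* If $\dim P_i>0$, call $(w,i)$ *peripheral*. Its children are the words $wu$ with $u\in A_i\setminus\{1\}$.
* Otherwise $K_i$ is zero-dimensional, by the countable closed sum theorem. Embed $K_i\setminus\{1\}$ in $2^{\mathbb N}$. Below $(w,i)$, insert the tree of cylinders that meet $K_i\setminus\{1\}$, with their preimages under $\pi$ as cones. As soon as a cylinder meets $K_i\setminus\{1\}$ in a single group element $u$, make $wu$ its only child.

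Thus $P_t=wP_i$ for peripheral $t=(w,i)$. Every other vertex has finitely many children and $P_t=\emptyset$. The cones along a nonempty infinite branch form a neighbourhood basis at its point.

Conditions (T1) and (T3) follow from this description and (6). For (T2), note that if $x\in X_t$, then $t_n$ is eventually a proper descendant of $t$. If $x$ belongs to an infinite branch, we are done. Otherwise $x\in P_t$ for some peripheral $t$. Then $\pi(y_n)=\pi(x_n)$ eventually, and (6) applies.

If $G$ is not hyperbolic, then some factor is not hyperbolic. By (C), every word has extensions containing letters of arbitrarily large $36$-cost. Iterating gives (T4). In this case $X$ is a tree space and is not compact.

**Lemma 6.1.** *One can give each vertex $t$ a set of marks $j\in\{1,\dots,\operatorname{depth}t\}$ so that an infinite branch is empty if and only if some mark occurs infinitely often on it.*

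*Proof.* A branch is empty exactly when its letters are unbounded, or when it stays in an inserted tree and determines a point of $2^{\mathbb N}\setminus P_i$. By Lemma 2.4(d), the empty branches form a set $\bigcup_j\bigcap_kO_{j,k}$, where the sets $O_{j,k}$ are open in the space of branches and decrease with $k$.

Give $t$ the mark $j\le\operatorname{depth}t$ if, for some $k$, it is the first vertex of depth at least $k$ on its root path with the property that all branches through it lie in $O_{j,k}$. A branch has infinitely many marks $j$ exactly when it lies in every $O_{j,k}$. ∎

### When the boundary is $\sigma$-compact

From now on, $\mathcal L(M,k)$ includes letters from all the factors. Call $G$ *wild* if some factor is not tame. In that case there is $M^*$ such that, for every $k$, some $q(k)$-cost is unbounded on $\mathcal L(M^*,k)$.

Let $w$ end in the syllable $b$, and let $(u,s)\in\mathcal L(M^*,k)$ have positive $q(k)$-cost. Append $a^{s+1}ub$ to $w$. The three new letters lie in $\mathcal L(M^*,k)$. The middle one has $q(k)$-cost at least $\mu_{q(k)}^s(u)/(2\kappa(|w|+1))$. We call the appended word a *$k$-block*. Thus we can append to $w$ a $k$-block containing a letter of arbitrarily large $q(k)$-cost.

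**Lemma 6.2.** *$X$ is $\sigma$-compact if and only if $G$ is not wild.*

*Proof.* Suppose that all factors are tame. There are only countably many sets $\mathcal L(M,k)$, and every bounded set of letters lies in a bounded one of them. For each bounded $E=\mathcal L(M,k)$, the infinite words with letters in $E$ have compact closure in $X$, by (5) and Lemma 2.4(c). Likewise $\{u\in A_i:(u,0)\in E\}$ has compact closure in $K_i$. The latter closures cover $P_i$, since the vertices of a $\kappa$-Morse geodesic ray form a bounded set. So $X$ is $\sigma$-compact.

Suppose that $G$ is wild, and let $C_1,C_2,\dots\subset X$ be compact. Starting from any word ending in $b$, append $k$-blocks whose $q(k)$-costs tend to infinity. This gives an empty branch, so after finitely many blocks the cone misses $C_k$. Stop there, having used at least one block, and repeat with $k+1$. By (D), the infinite word obtained from $k=1,2,\dots$ belongs to $X$. It lies in no $C_k$. ∎

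### The embeddings

Let $G'$ be another free product of the same form, and let $X'=\partial_{\kappa'}G'$.

**Proposition 6.3.** *Suppose that $G$ and $G'$ are not hyperbolic, and that for each positive-dimensional $P_i$ there is a homeomorphism $p_i\colon P_i\to P'_{i'}$ for some $i'$. Suppose that $X$ is $\sigma$-compact or $G'$ is wild. Then $X$ has a countable cover as in Proposition 5.2.*

*Proof.* **The cover.** Choose $q_0\ge36$ large enough for Section 4 to apply to every non-hyperbolic factor with nonempty boundary. By Lemma 2.4(b), $X$ is a countable union of nonempty closed sets $C$ on each of which $\mu_{q_0}$ is bounded. If $X$ is $\sigma$-compact, take these sets to be compact.

Fix such a set $C$, with $\mu_{q_0}\le m$ on it. Put
$$S=\{t:X_t\cap C\ne\emptyset\},\qquad F=X\setminus\bigcup_{t\notin S}X_t.$$
The set $F$ is closed, is saturated, and contains $C$. It consists of the sets $P_t$ with $t\in S$ and the points of the infinite branches of $S$. By (5), all letters of words in $S$ have $q_0$-cost at most $m$. So $F$ contains no cone, and is nowhere dense by (T3). If $C$ is compact, then $S$ has no empty branch.

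**Maps at peripheral vertices.** For a word $w$, let $M_w(q)$ be the least positive integer bounding the $q$-costs of its letters. Let $t=(w,i)\in S$ be peripheral. If $A_i$ is hyperbolic, put $g_t=1$. Otherwise put $g_t=\Gamma(M_w,|w|)$, using Proposition 4.3 for $p_i$, $q_0$ and $m$.

Enumerate $A_i\setminus\{1\}$ as $u_1,u_2,\dots$, and fix a metric on $K'_{i'}$. Choose distinct elements $f_t(u_l)\in A'_{i'}\setminus\{1\}$ such that $f_t(u_l)$ lies on a geodesic to $p_i(g_t\zeta(u_l))$ and within $1/l$ of that boundary point. For $\xi\in P_i$ put $f_t(\xi)=p_i(g_t\xi)$.

By Lemma 3.2(b), a sequence of distinct group elements converges to $\xi$ if and only if its image converges to $f_t(\xi)$. Since $f_t$ maps $P_i$ homeomorphically onto $P'_{i'}$, it is a closed embedding $K_i\setminus\{1\}\to K'_{i'}\setminus\{1\}$.

**A map on the tree.** Let $V$ be a cone of $X'$. We assign to each $t\in S$ a reduced word $\theta(t)$ of $G'$ ending in $b$. For the root, choose a word whose cone lies in $V$. For a child $t_1\in S$ of $t$, obtain $\theta(t_1)$ from $\theta(t)$ as follows.

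1. If $t=(w,i)$ is peripheral and $t_1=wu$, append $f_t(u)\,b$. Otherwise, if $t_1$ is the $j$th child of $t$, append $a^jb$.
2. Append $a^{-1}b$.
3. If $C$ is not compact, then $G'$ is wild. In that case, for each mark $j$ of $t_1$, append a $j$-block containing a letter whose $q(j)$-cost exceeds the depth of $t_1$.

An infinite branch $z$ of $S$ determines an infinite reduced word $\theta(z)$.

*Claim. $\theta(z)\in X'$ if and only if $z$ is not empty.*

If $z$ is empty, then $C$ is not compact and some mark $j$ occurs infinitely often on $z$. So the $q(j)$-costs of $\theta(z)$ are unbounded.

Suppose that $z$ is not empty. Each mark occurs finitely often, so the letters from step 3 form a bounded set by (D). Powers of $a$ and $b$ have cost zero. It remains to consider the syllables $f_t(u)$ arising from a fixed factor $A_i$, and we may assume there are infinitely many.

If $A_i$ is hyperbolic, then $P'_{i'}$ is nonempty and compact. By Corollary 3.4, $A'_{i'}$ is hyperbolic, so the set of all its letters is bounded.

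Otherwise, note that $z$ is an infinite word with bounded letters. Along $z$, the functions $M_w$ increase to a limit $M\in\mathbb N^{\mathbb N}$, which bounds the costs of all these letters. By Proposition 4.3, the points $p_i(g_t\zeta(u))$ occurring along $z$ form a bounded set. By Lemma 2.3(b), so do the elements $f_t(u)$. Since $\mu_q^s\le\mu_q$, the corresponding letters are bounded. This proves the claim.

**The embedding.** Define $e\colon F\to V$ by sending the point of a branch $z$ to $\theta(z)$, and a point $w\xi\in P_t$ to $\theta(t)f_t(\xi)$. Distinct children of a vertex receive distinct next syllables. Hence $e$ is injective, and
$$e(F\cap X_t)=e(F)\cap X'_{\theta(t)}\qquad(t\in S).$$
The map $e$ sends each nonempty $P_t$ with $t\in S$ onto a set $P'_{t'}$, and sends branch points to infinite words. So it preserves saturation. It is continuous at branch points because cones form neighbourhood bases. It is continuous at the other points by (6), since $\pi'\circ e=f_t\circ\pi$ on $F\cap X_t$ for peripheral $t$.

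To see that $e$ is a closed embedding, suppose that $e(x_n)\to y\in X'$. We show that $(x_n)$ converges in $F$. The vertices $t\in S$ with $y\in X'_{\theta(t)}$ form a chain starting at the root. For each of them, $x_n\in X_t$ eventually.

If the chain is an infinite branch, then it is nonempty by the claim, and $(x_n)$ converges to its point. Otherwise let $t$ be its last vertex. Each child cone of $t$ contains $x_n$ for only finitely many $n$, so $t$ is peripheral. The sequence $f_t(\pi(x_n))$ converges to $\pi'(y)$. Since $f_t$ is a closed embedding, $\pi(x_n)$ converges, necessarily to a point of $P_i$. By (6), $(x_n)$ converges to a point of $P_t$.

Finally, every infinite word in $e(F)$ has infinitely many syllables $a^{-1}$, while every cone of $X'$ contains a word ending in $abab\cdots$. So $e(F)$ contains no cone and is nowhere dense. ∎

## 7. Proofs of the main results

Papasoglu and Whyte [PW, Theorems 0.3 and 2.1] proved that the quasi-isometry type of an infinitely-ended graph of groups with finite edge groups depends only on the set of quasi-isometry types of its infinite vertex groups. In particular, its fundamental group is quasi-isometric to the free product of $\mathbb Z*\mathbb Z$ with the infinite vertex groups. We may therefore assume that $G$ and $G'$ have the form used in Section 6.

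**Proof of Theorem A.** Homeomorphic spaces have the same type. Conversely, suppose that the types agree.

If the boundaries are compact, both groups are hyperbolic by Section 6. A hyperbolic factor with zero-dimensional boundary is virtually free. By [PW], such factors other than $\langle a\rangle$ and $\langle b\rangle$ can be discarded. The theorem of Martin and Świątkowski stated in the introduction then applies.

Otherwise neither group is hyperbolic. By Lemma 6.2, either both boundaries are $\sigma$-compact or both groups are wild. Proposition 6.3 applies in both directions, and Proposition 5.2 gives a homeomorphism.

For the last assertion, two distinct points of $X$ are separated by a cone unless they lie in the same $P_t$. If the nonempty sets $P_t$ are connected, they are therefore exactly the non-singleton components. ∎

**Proof of Theorem B.** The boundary is compact exactly when all factors are hyperbolic. By Corollary 3.4, this means that every infinite vertex group has nonempty compact boundary.

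If $X$ is $\sigma$-compact, so are its closed subsets $P_i$. The converse follows from Proposition 4.4 and Lemma 6.2.

Virtually cyclic vertex groups affect neither of these criteria, and they do not affect $\mathfrak h_1$. Thus the set of boundaries of the remaining vertex groups determines both $\mathfrak h_1$ and the type of $\partial_1G$. By Theorem A it determines $\partial_1G$. In particular, $\partial_1(A*B)$ depends only on $\partial_1A$ and $\partial_1B$ when $A$ and $B$ are infinite. ∎

**Proof of Theorem C.** We first treat $\mathbb Z^2$. By symmetry, consider $u=(x,y)$ with $x\ge y\ge0$. The path through $(0,0)$, $(0,-x)$, $(x,-x)$, $(x,y)$ is a $4$-path. Hence
$$\mu_4^s(u)\ge\frac{|u|}{2\kappa(s+|u|)}.$$
Taking $s=0$ shows that $\partial_\kappa\mathbb Z^2=\emptyset$. In general, a bound on the $4$-cost gives $|u|=O(\kappa(s))$ by (K), and then $\mu_q^s(u)\le q|u|/\kappa(s)=O(q)$. So $\mathbb Z^2$ is tame, and $\partial_\kappa(\mathbb Z^2*F_2)$ is $\sigma$-compact by Lemma 6.2.

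Ol'shanskii, Osin and Sapir [OOS, §1.3 and §5] constructed a finitely generated group $H$ with an asymptotic cone $\operatorname{Con}^\omega(H,(d_n))$ that is locally isometric to an $\mathbb R$-tree and has no cut point. (This cone is a double cover of a circle-tree, and every finite cut set contains a fibre.) Statements about $n$ below hold $\omega$-almost surely.

*Claim. Let $\varepsilon>0$, and let $\gamma_n$ be geodesics from $1$ in $H$ of length $\lfloor\varepsilon d_n\rfloor$. There are $q$ and $\delta>0$ such that some $q$-path with the endpoints of $\gamma_n$ has a vertex of norm at most $\varepsilon d_n$ at distance at least $\delta d_n$ from $\gamma_n$.*

Let $z_n$ be a middle vertex of $\gamma_n$. The complement of $\lim_\omega z_n$ in the cone is open and connected. So the endpoints of $\lim_\omega\gamma_n$ are joined in it by a finite chain of points, each step being shorter than half the distance of its endpoints from $\lim_\omega z_n$. Joining representatives of these points by geodesics gives paths $\beta_n$ with the endpoints of $\gamma_n$. For some $L,\delta>0$, they have length at most $Ld_n$ and avoid $B(z_n,3\delta d_n)$.

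Take $q\ge L/\delta$. Give the edges of $\beta_n$ weight $1/q$ and all other edges weight $1$. Let $\alpha_n$ be a path of least weight with the same endpoints. The weight of each subpath is at least its length divided by $q$, and at most the distance between its endpoints. So $\alpha_n$ is a $q$-path.

The total weight of $\alpha_n$ is at most $\delta d_n$, so it stays within $\delta d_n$ of $\beta_n$ and avoids $B(z_n,2\delta d_n)$. A vertex of $\alpha_n$ of norm $|z_n|$ is then at distance at least $\delta d_n$ from $\gamma_n$. This proves the claim.

Applying the claim to initial segments of a geodesic ray shows that $\partial_\kappa H=\emptyset$.

We now show that $H$ is not tame. Fix $k$, and choose $\varepsilon$ so small that the ball of radius $2k\varepsilon$ about the base point of the cone embeds isometrically in an $\mathbb R$-tree. Take $\gamma_n$ as in the claim, with endpoint $u_n$. Let $\Delta_n$ be the greatest distance from $\gamma_n$ reached by a $k$-path from $1$ to a vertex of $\gamma_n$. An ultralimit of such paths is a point or an arc in that ball, with endpoints on $\lim_\omega\gamma_n$. It is therefore contained in $\lim_\omega\gamma_n$. Hence $\lim_\omega\Delta_n/d_n=0$.

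Since $\kappa$ is unbounded, there is a least integer $s_n\ge0$ with $\kappa(s_n)\ge\Delta_n$. Then $\kappa(s_n)\le\Delta_n+\kappa(1)$, and $(u_n,s_n)\in\mathcal L(\mathbf 1,k)$, where $\mathbf 1$ is the constant function. For $q,\delta$ as in the claim,
$$\mu_q^{s_n}(\gamma_n)\ge\frac{\delta d_n}{\kappa(s_n)+\kappa(\varepsilon d_n)},$$
which tends to infinity along $\omega$. By Lemma 2.3(b), $\mathcal L(\mathbf 1,k)$ is unbounded.

This holds for every $k$, so $H$ is not tame. By Lemma 6.2, $\partial_\kappa(H*F_2)$ is not $\sigma$-compact. ∎

**Proof of Corollary D.** The group is quasi-isometric to its free product with $F_2$, so Section 6 applies, and there are no peripheral vertices. Every cone contains a Cantor set of words whose tails are in $a$ and $b$. If $X$ is compact, it is therefore the Cantor set.

Otherwise $X$ is meagre in itself, by the first part of the proof of Proposition 6.3. If $X$ is $\sigma$-compact, the Alexandroff–Urysohn theorem applies (see [vE1]): a nonempty zero-dimensional $\sigma$-compact metrizable space that is nowhere locally compact and nowhere countable is homeomorphic to $\mathbb Q\times2^{\mathbb N}$.

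If $X$ is not $\sigma$-compact, then $G$ is wild. The marking in Lemma 6.1 applies to the complement of any $F_{\sigma\delta}$ subset of $2^{\mathbb N}$. Steps 1–3 in the proof of Proposition 6.3, applied to the binary tree, then embed that subset as a closed set in any cone of $X$. So no nonempty open subset of $X$ is an absolute $G_{\delta\sigma}$. By Lemma 2.4(d), $X$ is an absolute $F_{\sigma\delta}$. Van Engelen [vE2] proved that a zero-dimensional separable metrizable space with these two properties that is meagre in itself is homeomorphic to $\mathbb Q^{\mathbb N}$.

For unbounded $\kappa$, the three spaces are the boundaries of $F_2$, $\mathbb Z^2*F_2$ and $H*F_2$. ∎

## References

[AZ] C. Abbott, S. Zbinden, *Connections between the topology of the Morse boundary, the Morse local-to-global property and acylindrical hyperbolicity*, arXiv:2605.11126.

[CM] C. Cashen, J. Mackay, *A metrizable topology on the contracting boundary of a group*, Trans. Amer. Math. Soc. 372 (2019), 1555–1600.

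[CT] S. Chakraborty, R. Tomar, *Homeomorphism types of Floyd boundaries of infinite-ended groups*, arXiv:2401.00147.

[CCS] R. Charney, M. Cordes, A. Sisto, *Complete topological descriptions of certain Morse boundaries*, arXiv:1908.03542.

[vE1] F. van Engelen, *Homogeneous zero-dimensional absolute Borel sets*, CWI Tract 27, Amsterdam.

[vE2] F. van Engelen, *Characterizations of the countable infinite product of rationals and some related problems*, Rend. Circ. Mat. Palermo (2) Suppl. 11 (1985), 37–54.

[He] V. He, *Equivalent topologies on the contracting boundary*, arXiv:2206.07890.

[HM] D. Hume, J. Mackay, *Poorly connected groups*, arXiv:1904.04639.

[KS] M. Kandybo, J. Świątkowski, *$E\mathcal Z$-boundaries, splittings over finite subgroups, and dense amalgams*, arXiv:2603.05742.

[KR] B. Knaster, M. Reichbach, *Notion d'homogénéité et prolongements des homéomorphies*, Fund. Math. 40 (1953).

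[MS] A. Martin, J. Świątkowski, *Hyperbolic groups with homeomorphic Gromov boundaries*, arXiv:1303.6774.

[OOS] A. Ol'shanskii, D. Osin, M. Sapir, *Lacunary hyperbolic groups*, arXiv:math/0701365.

[PW] P. Papasoglu, K. Whyte, *Quasi-isometries between groups with infinitely many ends*, Comment. Math. Helv. 77 (2002); arXiv:math/0405274.

[QR] Y. Qing, K. Rafi, *Sublinearly Morse boundary I: CAT(0) spaces*, Adv. Math. 404 (2022), 108442.

[QRT] Y. Qing, K. Rafi, G. Tiozzo, *Sublinearly Morse boundary II: Proper geodesic spaces*, Geom. Topol. 28 (2024), 1829–1889.

[QZ] Y. Qing, A. Zalloum, *Geometry and dynamics on sublinearly Morse boundaries of CAT(0) groups*, arXiv:1911.03296.

[Sw] J. Świątkowski, *The dense amalgam of metric compacta and topological characterization of boundaries of free products of groups*, arXiv:1410.4989.

[Z1] S. Zbinden, *Morse boundaries of graphs of groups with finite edge groups*, arXiv:2110.14637.

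[Z2] S. Zbinden, *Morse boundaries of 3-manifold groups*, arXiv:2212.08368.
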